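\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Balg}{\mathcal{B}^{\mathrm{alg}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\heading}[1]{\medskip\begin{center}{\it #1}\end{center}\smallskip}

\begin{document}

\title{A valuation theorem for arbitrary algebras}
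\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A\to\B$ be a ring homomorphism and let $\Abar$ be the integral closure of $\A$ in $\B$. For $\A$ Noetherian and $\B$ of finite type we prove that finitely many discrete valuations cut $\Abar$ out of $\B$. In a minimal such family the restrictions to $\Abar$ are uniquely determined, and the nontrivial ones are divisorial over a module-finite subalgebra. This removes the domain and equidimensionality hypotheses from Rangachev's valuation theorem. For arbitrary $\B$ we describe $\Abar$ by a canonical family of rank one valuations. Finally, we determine all rings $\A$ over which the finite type theorem holds. They are the rings with Noetherian spectrum all of whose quotient domains have Krull normalization.
\end{abstract}

\subjclass[2020]{13A18, 13B22, 13F05}
\keywords{Integral closure of rings, discrete valuation rings, Rees valuations, Krull domains, Mori--Nagata theorem}
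\maketitle

\section{Introduction}

Let $\A\to\B$ be a homomorphism of commutative rings, and let $\Abar$ be the integral closure in $\B$ of the image of $\A$. A {\it valuation} of a ring $R$ is a map $v\colon R\to\mathbb{R}\cup\{\infty\}$ with $v(0)=\infty$, $v(1)=0$, $v(xy)=v(x)+v(y)$ and $v(x+y)\geq\min\{v(x),v(y)\}$. It is {\it discrete} if its finite values lie in a cyclic group, and {\it trivial} if $0$ is its only finite value. Valuations that are positive multiples of each other are {\it equivalent}.

Let $R$ be a ring with $\Abar\subset R\subset\B$. Adapting the terminology of \cite{Ran}, we call a family $(v_i)$ of valuations of $R$ a {\it decomposition of $\Abar$ in $R$} if
\begin{equation}\label{decomp}
\Abar=\{b\in R : v_i(b)\geq 0 \text{ for all } i\}.
\end{equation}
It is {\it minimal} if no proper subfamily satisfies (\ref{decomp}). It is {\it locally finite} if each $b\in R$ has $v_i(b)<0$ for only finitely many $i$. The {\it center} of $v_i$ is the prime $\{c\in\Abar : v_i(c)>0\}$.

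Generalizing Rees' valuation theorem \cite{Rees}, Rangachev \cite[Thm.\ 1.1]{Ran} proved the following. Suppose $\A\subset\B$ are domains, $\A$ is Noetherian and $\B$ is of finite type. Then $\Abar$ is the intersection of $\B\cap\Frac(\Abar)$ with finitely many DVRs of $\Frac(\Abar)$, possibly none, and a minimal set of such DVRs is unique. If $\A$ is also locally formally equidimensional, they are divisorial over a Noetherian subring of $\Abar$. We show that the domain and equidimensionality hypotheses are unnecessary, we extend the theorem to algebras that are not of finite type, and we replace the Noetherian hypothesis by a necessary and sufficient one.

Two disjoint sets of primes of $\Abar$ govern the answer. Let $\D$ be the set of height one primes of $\Abar$ that are not contracted from $\B$. Let $\T$ be the set of primes $P\cap\Abar$, where $P$ is a minimal prime of $\B$ such that $\B/P$ is not algebraic over $\A/(P\cap\A)$. For $\q\in\D$ set $\V_\q:=(\Abar_\q)_\red$.

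\begin{theorem}\label{main}
Suppose $\A$ is Noetherian and $\B$ is a finitely generated $\A$-algebra, or an $\A$-subalgebra of one.
\begin{enumerate}
\item[\rm(i)] $\Abar$ has a finite decomposition in $\B$ by discrete valuations.
\item[\rm(ii)] $\Ass_{\Abar}(\B/\Abar)=\D\cup\T$. This set is finite, and $\V_\q$ is a DVR for each $\q\in\D$.
\item[\rm(iii)] The set of centers of any minimal finite decomposition of $\Abar$ in $\B$ is $\D\cup\T$. Each $\q\in\D$ is the center of exactly one member, and on $\Abar$ that member is equivalent to the valuation of $\V_\q$. The members with center in $\T$ are trivial on $\Abar$.
\item[\rm(iv)] There is a module-finite $\A$-subalgebra $\A'\subset\Abar$ such that, for every $\q\in\D$, the prime $\p:=\q\cap\A'$ has height one and $\V_\q$ is the normalization of the domain $(\A'_\p)_\red$. In particular, every $\V_\q$ is divisorial with respect to $\A'$.
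\end{enumerate}
\end{theorem}

Here divisorial means that the residue field of $\V_\q$ has transcendence degree $\mathrm{ht}(\p)-1$ over $\kappa(\p)$. Allowing subalgebras brings in rings of invariants, and the rings $\Gamma(X,\mathcal{O}_X)$ for $X$ of finite type over $\A$.

Next we drop all hypotheses on $\B$. Let $\Balg$ be the ring of those $b\in\B$ whose image in $\B/P$ is algebraic over $\A/(P\cap\A)$ for every minimal prime $P$ of $\B$. If $\A\subset\B$ are domains, then $\Balg=\B\cap\Frac(\Abar)$.

\begin{theorem}\label{arbitrary}
Suppose $\A$ is Noetherian and $\B$ is any $\A$-algebra.
\begin{enumerate}
\item[\rm(i)] For each $\q\in\D$ the ring $\V_\q$ is a valuation ring of rank one. The valuation it induces on $\Abar$ extends uniquely to a valuation $v_\q$ of $\Balg$, and
$$\Abar=\{b\in\Balg : v_\q(b)\geq 0\text{ for all }\q\in\D\}.$$
\item[\rm(ii)] Every locally finite decomposition of $\Abar$ in $\Balg$ contains all the $v_\q$, up to equivalence. If there is such a decomposition, then $(v_\q)_{\q\in\D}$ is locally finite and minimal. In particular, $\Abar$ has a finite decomposition in $\Balg$ if and only if $\D$ is finite.
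\item[\rm(iii)] Suppose $\B$ has finitely many minimal primes $P$, and for each of them the algebraic closure of $\kappa(P\cap\A)$ in $\kappa(P)$ is finite over $\kappa(P\cap\A)$. Then the $v_\q$ are discrete and their family is locally finite.
\end{enumerate}
\end{theorem}

For domains, Thms.\ \ref{main} and \ref{arbitrary} contain \cite[Thm.\ 1.1]{Ran}; the first two alternatives listed there make up the case $\D=\emptyset$. For $\B=\Frac(\A)$, Thm.\ \ref{arbitrary} is the Mori--Nagata theorem. That theorem is an input of our proofs, and it is the only way in which they use Noetherianity beyond the finiteness of sets of minimal primes. The next result says that nothing less would do.

\begin{theorem}\label{exact}
\begin{enumerate}
\item[\rm(i)] For a domain $\A$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the normalization of $\A$ is a Krull domain;
\item[\rm(b)] $\Abar$ has a finite decomposition by discrete valuations in every domain $\B\supset\A$ of finite type over $\A$;
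\item[\rm(c)] $\Abar$ has such a decomposition in $\B=\A_f$ for every nonzero $f\in\A$.
\end{enumerate}
In this case Thms.\ \ref{main} and \ref{arbitrary} hold for $\A$ whenever $\B\supset\A$ is a domain.
\item[\rm(ii)] Let $\A$ be any ring. Then $\Abar$ has a finite decomposition by discrete valuations in every finitely generated $\A$-algebra if and only if $\Spec(\A)$ is a Noetherian space and the normalization of $\A/\p$ is a Krull domain for every prime $\p$. In this case Thms.\ \ref{main} and \ref{arbitrary} hold for $\A$.
\item[\rm(iii)] The equivalences in {\rm(i)} and {\rm(ii)} remain true if ``discrete'' is deleted and ``Krull domain'' is replaced by ``finite character intersection of rank one valuation rings.''
\end{enumerate}
\end{theorem}

Recall that a family of valuation rings of a field has {\it finite character} if each nonzero element is a unit in all but finitely many of them. Fields count as Krull domains. Part (i) applies to every Krull domain, for instance to a polynomial ring in infinitely many variables over a field. Part (ii) applies to non-Noetherian rings such as $k+t\,k'[[t]]$, where $k'/k$ is an infinite algebraic extension. At the end of the paper we show that the analogue of (i) for valuations of arbitrary rank is false.

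Thm.\ \ref{arbitrary} (i) with $\D=\emptyset$ gives at once the following variant of Zariski's main theorem. For domains of finite type it is \cite[Thm.\ 2.6 (i)]{Ran}.

\begin{corollary}
Suppose $\A$ is Noetherian and $\B=\Balg$. If every height one prime of $\Abar$ is contracted from $\B$, then $\B=\Abar$.
\end{corollary}

The idea of reading the valuations off $\Ass_{\Abar}(\B/\Abar)$ is Rangachev's. His earlier result \cite[Thm.\ 1.1]{Ran2} allows zero divisors, with $\B$ of finite type. It bounds the heights of the associated primes by one, and for reduced $\B$ it produces DVRs, provided the minimal primes of $\B$ contract to primes of height at most one. It gives the finiteness of $\Ass_{\Abar}(\B/\Abar)$ provided they contract to minimal primes and $\A_\p=\Abar_\p$ for each minimal prime $\p$ of $\A$. Intersections of a domain with rank one valuation rings were studied by Heinzer and Ohm \cite{HO}. For $\B=\A[1/\varpi]$, Dine \cite{Dine} identifies the Rees valuations of $(\varpi)$ with a Shilov boundary, and describes that boundary by the minimal primes of $\varpi$ for certain integral extensions of Noetherian rings. This is the closest precedent we know for Thm.\ \ref{arbitrary}.

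The proofs rest on three observations. First, Noether normalization and Gauss extensions yield a finite decomposition directly. Second, the classical $u,u^{-1}$ lemma \cite[Thm.\ 67]{Kap} has a version for rings with zero divisors, and it determines $\Abar$ locally at the primes minimal over the annihilator of an element of $\B/\Abar$. Third, every prime in $\D$ arises in this way. The passage to a finite subalgebra in Thm.\ \ref{main} (iv) is familiar from proofs of the Mori--Nagata theorem and from the proof of \cite[Thm.\ 1.1 (ii)]{Ran2}. The comparison of two families of valuations in the proof of Thm.\ \ref{exact} is modeled on the classical uniqueness argument for Rees valuations.

\section{Proofs}

For a ring $C$ and an element $b$ of a larger ring, write $(C:b):=\{c\in C : cb\in C\}$. For a prime $\q$ of $\Abar$ set $\B_\q:=\B\otimes_{\Abar}\Abar_\q$, and similarly for $\Balg$. We use the following standard facts.

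\begin{enumerate}
\item[(F1)] Each minimal prime of a subring of a ring $R$ is contracted from a minimal prime of $R$.
\item[(F2)] $\Abar_\q$ is integrally closed in $\B_\q$. So it contains the nilpotents and the idempotents of $\B_\q$.
\item[(F3)] If $\B$ has finitely many minimal primes $P$, then $b\in\Abar$ if and only if the image of $b$ in each $\B/P$ is integral over $\A$. Indeed, in that case a product of monic polynomials takes a nilpotent value at $b$.
\item[(F4)] The normalization of a Noetherian domain is a Krull domain (Mori--Nagata, \cite[Thm.\ 4.10.5]{SH}). The integral closure of a Krull domain in a finite extension of its fraction field is a Krull domain \cite[VII, \S1, Prp.\ 12]{Bou}.
\item[(F5)] Let $V$ be a valuation ring of a field $K$, and let $W$ be its integral closure in an algebraic extension $E$ of $K$. The extensions of $V$ to $E$ are the localizations of $W$ at its maximal ideals. They have the same rank as $V$, and their intersection is $W$. If $E/K$ is finite, they are finite in number, and they are discrete if $V$ is \cite[VI, \S8]{Bou}.
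\end{enumerate}

Suppose $(v_i)$ is a locally finite decomposition of $\Abar$ in $R$, with centers $\q_i$, and let $b\in R$. Then $(\Abar:b)$ consists of the $c\in\Abar$ such that $v_i(c)\geq -v_i(b)$ whenever $v_i(b)<0$. Hence
\begin{equation}\label{radical}
\sqrt{(\Abar:b)}=\bigcap_{v_i(b)<0}\q_i .
\end{equation}

The first of our three propositions constructs finite decompositions.

\begin{proposition}\label{existence}
Let $\A\subset\B$ be domains with $\B$ of finite type over $\A$. Let $K:=\Frac(\A)$, and let $L$ be the normalization of $\A$. Suppose that for each nonzero $f\in\A$ there are finitely many valuations $u_1,\ldots,u_m$ of $K$ such that
\begin{equation}\label{principal}
L=\{y\in L_f : u_j(y)\geq0\text{ for }j=1,\ldots,m\}.
\end{equation}
Then there are finitely many valuations of $\Frac(\B)$ whose restrictions form a decomposition of $\Abar$ in $\B$. They are discrete if the $u_j$ are.
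\end{proposition}

\begin{proof}
Apply Noether normalization to $\B\otimes_\A K$ and clear denominators. We get $x_1,\ldots,x_d\in\B$, algebraically independent over $K$, and a nonzero $f\in\A$ such that $\B_f$ is integral over $\A_f[x]:=\A_f[x_1,\ldots,x_d]$. The field $E:=\Frac(\B)$ is finite over $K(x)$.

Choose the $u_j$ for this $f$. Extend each to $K(x)$ by the Gauss rule, which assigns to a polynomial the least value of its coefficients. Let $u_0$ be the valuation of $K(x)$ given by minus the total degree. Let $v_1,\ldots,v_n$ be all the extensions of $u_0,\ldots,u_m$ to $E$. They are nonnegative on $\A$, hence on $\Abar$, and they are discrete if the $u_j$ are.

Let $b\in\B$ satisfy $v_i(b)\geq0$ for all $i$, and let $a$ be a coefficient of the minimal polynomial of $b$ over $K(x)$. Since $b$ is integral over the normal domain $L_f[x]$, we have $a\in L_f[x]$. By (F5), $b$ is integral over the valuation ring of each $u_j$, so $u_j(a)\geq0$ for $j=0,\ldots,m$. The case $j=0$ gives $a\in L_f$, and then (\ref{principal}) gives $a\in L$. Thus $b$ is integral over $L$, and so over $\A$.
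\end{proof}

If $L$ is a finite character intersection of rank one valuation rings, then (\ref{principal}) holds: take those members of the family in which $f$ is not a unit. In particular, it holds with discrete $u_j$ when $L$ is a Krull domain.

\begin{lemma}\label{krull}
Let $R$ be a Krull domain, $E$ an algebraic extension of $\Frac(R)$, and $L$ a localization of the integral closure of $R$ in $E$. If $x\in E$ and $\n$ is a prime minimal over $(L:x)$, then $L_\n$ is a valuation ring of rank one.
\end{lemma}

\begin{proof}
The formation of $(L:x)$ commutes with localization, so we may assume $L$ is the integral closure itself. By (F4), $L_1:=L\cap\Frac(R)(x)$ is a Krull domain. Set $\n_1:=\n\cap L_1$. As $x\notin L_\n$, we have $x\notin(L_1)_{\n_1}$. So $x\notin(L_1)_\p$ for some height one prime $\p\subset\n_1$. By going-down there is a prime $\n'\subset\n$ of $L$ lying over $\p$. By (F5), $L_{\n'}$ is a rank one valuation ring extending $(L_1)_\p$, so it does not contain $x$. Thus $(L:x)\subset\n'$, which forces $\n'=\n$.
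\end{proof}

The other two propositions are proved under the following condition, which by (F4) is automatic when $\A$ is Noetherian.
\begin{enumerate}
\item[(K)] For every minimal prime $P$ of $\B$, the normalization of $\A/(P\cap\A)$ is a Krull domain.
\end{enumerate}

\begin{proposition}\label{local}
Assume {\rm(K)}. Let $b\in\B$, and let $\q$ be a prime minimal over $(\Abar:b)$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] There is a minimal prime $P$ of $\B$ with $P\cap\Abar=\q$ such that the image of $b$ in $\B/P$ is transcendental over $\Abar/\q$. In particular, $\q\in\T$ and $b\notin\Balg$.
\item[\rm(b)] $\q\in\D$, the element $b$ is invertible in $\B_\q$ with inverse in $\q\Abar_\q$, and $\V_\q$ is a rank one valuation ring with fraction field $(\Abar_\q[b])_\red$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $C:=\Abar_\q$. Write $\q$ also for its maximal ideal, and $\kappa$ for its residue field. Let $P_0$ be a minimal prime of a ring between $C$ and $\B_\q$. By (F1) it is contracted from a minimal prime $P$ of $\B$. So $C/(P_0\cap C)$ is a localization of an integral extension of $\A/(P\cap\A)$. By (K), Lem.\ \ref{krull} applies to the normalization of $C/(P_0\cap C)$.

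\smallskip
{\it Claim.} Let $x\in\B_\q$ satisfy $\sqrt{(C:x)}=\q$. Then either $x$ is invertible with $x^{-1}\in\q$, or $\q C[x]$ is a minimal prime of $C[x]$ and $x$ is transcendental over $\kappa$ modulo this prime.
\smallskip

Suppose first that $x$ is a root of a polynomial $a_nT^n+\cdots+a_0\in C[T]$ having a unit among its coefficients. Choose $n$ least; then $n\geq1$. The element $a_nx$ is integral over $C$, so it lies in $C$. As $x\notin C$, we have $a_n\in\q$, and one of $a_0,\ldots,a_{n-1}$ is a unit. If $a_nx\in\q$, then
$$(a_nx+a_{n-1})T^{n-1}+a_{n-2}T^{n-2}+\cdots+a_0$$
vanishes at $x$ and has a unit coefficient, against the choice of $n$. So $a_nx$ is a unit of $C$, and $x^{-1}=(a_nx)^{-1}a_n\in\q$.

Suppose now that there is no such polynomial. Then $C[x]/\q C[x]$ is the polynomial ring over $\kappa$ in the class of $x$. Let $P_0\subset\q C[x]$ be a minimal prime of $C[x]$. It suffices to show that $P_0\cap C=\q$, for then $P_0=\q C[x]$.

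Assume not. Set $D:=C/(P_0\cap C)$, and let $z$ be the image of $x$ in $C[x]/P_0=D[z]$. The ideal $(C:x)$ is not contained in $P_0$, so $z\in\Frac(D)$. Let $L$ be the normalization of $D$. Choose a prime $N$ of $L[z]$ lying over $\q D[z]$, and set $\n:=N\cap L$. Since $L/\n$ is algebraic over $\kappa$, the class of $z$ modulo $N$ is transcendental over $L/\n$. A relation $sz=l$ or $lz=s$ with $l\in L$ and $s\in L\setminus\n$ would contradict this. So neither $z$ nor $z^{-1}$ lies in $L_\n$. In particular, $(L:z)\subset\n$. Any prime of $L$ containing $(L:z)$ contains the image of $(C:x)$, so it lies over $\q$ and is maximal. Hence $\n$ is minimal over $(L:z)$. By Lem.\ \ref{krull}, $L_\n$ is a valuation ring, so it contains $z$ or $z^{-1}$. This contradiction proves the Claim.

Apply the Claim to $b$. Its second alternative gives (a), by (F1). So assume $\pi:=b^{-1}\in\q$. Then $(C:b)=\pi C$, so $\sqrt{\pi C}=\q$. As $\pi$ is a unit of $\B_\q$, the prime $\q$ is not contracted from $\B$. Let $x\in C[1/\pi]\setminus C$. Then $(C:x)$ is a proper ideal containing a power of $\pi$, so the Claim applies to $x$. Its second alternative would make $\q$ a contracted prime. Therefore
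\begin{equation}\label{inverse}
x\in C[1/\pi]\setminus C\quad\Longrightarrow\quad x\text{ is invertible and }x^{-1}\in\q.
\end{equation}

Let $c\in C$ be a nonnilpotent element, and choose a minimal prime $\p$ of $C$ with $c\notin\p$. By (F1), $\pi\notin\p$. Let $L$ be the normalization of $C/\p$, and let $\n$ be a prime minimal over the proper ideal $\pi L=(L:\pi^{-1})$. By Lem.\ \ref{krull}, $L_\n$ is a rank one valuation ring, so $c\notin\pi^nL_\n$ for large $n$. Thus $c\pi^{-n}\notin C$, and by (\ref{inverse}) $c$ is a unit of $C[1/\pi]$. It follows that $(C[1/\pi])_\red$ is a field. By (\ref{inverse}), $C_\red$ is a valuation ring of this field. The only prime of $C$ containing $\pi$ is $\q$, and the only other prime is the nilradical. So $\q$ has height one, and (b) holds.
\end{proof}

\begin{proposition}\label{divisor}
Assume {\rm(K)}, and let $\q\in\D$. Then $\q$ is minimal over $(\Abar:b)$ for some $b\in\Balg$. Moreover, $\V_\q$ is a rank one valuation ring with fraction field $(\Balg_\q)_\red$.
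\end{proposition}

\begin{proof}
Choose $a\in\q$ that is not nilpotent in $\Abar_\q$. Since $\q$ has height one and is not contracted, every prime of $\B_\q$ contracts to a minimal prime of $\Abar_\q$. So the nonempty open subset of $\Spec(\B_\q)$ where $a$ does not vanish is stable under specialization. Being the image of an affine scheme, it is closed \cite[Tag 00HY]{Stacks}. By (F2), $\B_\q$ has no nontrivial idempotents. Hence $a$ is a unit of $\B_\q$.

Thus $ab_0=s$ for some $b_0\in\B$ and $s\in\Abar\setminus\q$. Set $b:=sb_0$. Modulo a prime of $\B$ containing $a$ we have $b=0$, and modulo any other prime we have $b=s^2/a$. So $b\in\Balg$. Also $(\Abar_\q:b)=a\Abar_\q$, and by (F1) no minimal prime of $\Abar_\q$ contains $a$. So $\q$ is minimal over $(\Abar:b)$, and we are in case (b) of Prp.\ \ref{local}.

It remains to prove that $\Balg_\q=\Abar_\q[b]$. The ring $\Abar_\q[b]$ has a single prime, which contracts to a minimal prime $\p_0$ of $\Abar$. Let $y\in\Balg$. If $(\Abar:y)\subset\p_0$, then Prp.\ \ref{local} applies to $y$ and $\p_0$. But (a) fails because $y\in\Balg$, and (b) fails because $\p_0$ has height zero. So $cy\in\Abar$ for some $c\in\Abar\setminus\p_0$. This $c$ is a unit of $\Abar_\q[b]$, so the image of $y$ lies in that ring.
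\end{proof}

\heading{Proof of Theorem \ref{arbitrary}}

We assume only (K). Let $\q\in\D$. By Prp.\ \ref{divisor}, $\V_\q$ is a rank one valuation ring, and we define $v_\q$ by composing its valuation with the map $\Balg\to(\Balg_\q)_\red=\Frac(\V_\q)$. By (F2), $v_\q(b)\geq0$ if and only if the image of $b$ lies in $\Abar_\q$, that is, if and only if $(\Abar:b)\not\subset\q$. We record a uniqueness property.
\begin{enumerate}
\item[(U)] A valuation $w$ of $\Balg$ that is nonnegative on $\Abar$ and has center $\q$ is equivalent to $v_\q$.
\end{enumerate}
Indeed, $w$ takes the value $0$ on $\Abar\setminus\q$. So it extends to $\Balg_\q$ and factors through the field $\Frac(\V_\q)$. There its valuation ring dominates $\V_\q$, and so equals $\V_\q$.

Consider (i). The uniqueness of the extension follows from (U). If $b\in\Balg\setminus\Abar$, choose $\q$ minimal over $(\Abar:b)$. By Prp.\ \ref{local} we have $\q\in\D$, and $v_\q(b)<0$. This proves (i).

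Consider (ii). Take a locally finite decomposition in $\Balg$, and let $\q\in\D$. By Prp.\ \ref{divisor}, $\q$ is minimal over some $(\Abar:b)$ with $b\in\Balg$. By (\ref{radical}), $\q$ is the center of a member of the decomposition, and by (U) that member is equivalent to $v_\q$. In particular, $(v_\q)_{\q\in\D}$ is locally finite.

To prove minimality, let $v_\q(b)<0$, and let $\q_1,\ldots,\q_k$ be the other primes in $\D$ at which $b$ has negative value. Distinct height one primes are incomparable, so there is $c\in\q_1\cap\cdots\cap\q_k$ with $c\notin\q$. For large $N$,
\begin{equation}\label{onepole}
v_\q(c^Nb)=v_\q(b)<0\quad\text{and}\quad v_{\q'}(c^Nb)\geq0\ \text{ for all }\q'\in\D\setminus\{\q\}.
\end{equation}
So $v_\q$ cannot be omitted.

Consider (iii). For a minimal prime $P$ of $\B$, let $E_P$ be the algebraic closure of $\kappa(P\cap\A)$ in $\kappa(P)$. By (K) and (F4), the integral closure of $\A/(P\cap\A)$ in $E_P$ is a Krull domain. Pull its essential valuations back along $\Balg\to E_P$. As $P$ varies, by (F3) we obtain a locally finite decomposition of $\Abar$ in $\Balg$ by discrete valuations. Now apply (ii). \qed

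\heading{Proof of Theorem \ref{main}}

We assume only that $\B$ is an $\A$-subalgebra of a finitely generated $\A$-algebra $\B_1$ that has finitely many minimal primes and satisfies (K). By (F1), these last two properties pass to $\B$.

Consider (i). For each minimal prime $P$ of $\B_1$, apply Prp.\ \ref{existence} to $\A/(P\cap\A)\subset\B_1/P$, and pull the resulting discrete valuations back to $\B_1$. By (F3), together they cut out the integral closure of $\A$ in $\B_1$. Their restrictions to $\B$ cut out $\Abar$.

Consider (ii). Restrict the decomposition just found to $\Balg$. By Thm.\ \ref{arbitrary} (ii), the set $\D$ is finite and each $v_\q$ is discrete. The set $\T$ is finite because $\B$ has finitely many minimal primes. Prp.\ \ref{local} gives $\Ass_{\Abar}(\B/\Abar)\subset\D\cup\T$.

Let $\q\in\D$, and scale $v_\q$ so that its value group is $\mathbb{Z}$. By Prp.\ \ref{divisor}, some $b\in\Balg$ has $v_\q(b)=-1$. Set $x_\q:=c^Nb$ as in (\ref{onepole}). Then
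$$(\Abar:x_\q)=\{c'\in\Abar : v_\q(c')\geq1\}=\q.$$

Let $\q=P\cap\Abar\in\T$, and let $b\in\B$ be transcendental over $\Abar/\q$ modulo $P$. Choose $e\in\B\setminus P$ lying in all the other minimal primes of $\B$. One of $e$ and $eb$ is transcendental modulo $P$; call it $x$. If $c\in\q$, then $cx$ is nilpotent and so lies in $\Abar$. If $c\in\Abar\setminus\q$, then $cx$ is transcendental modulo $P$. Thus $(\Abar:x)=\q$, and (ii) is proved.

Consider (iii). Let $v_1,\ldots,v_n$ be a minimal decomposition in $\B$, with centers $\q_1,\ldots,\q_n$. By (ii) and (\ref{radical}), each prime in $\D\cup\T$ is one of the $\q_i$. By minimality there are $x_i\in\B$ with $v_i(x_i)<0\leq v_j(x_i)$ for all $j\neq i$. By (\ref{radical}), $\sqrt{(\Abar:x_i)}=\q_i$. So $\q_i\in\D\cup\T$ by Prp.\ \ref{local}.

Suppose $\q_i\in\D$. By (U), the restriction of $v_i$ to $\Balg$ is equivalent to $v_{\q_i}$. By Prp.\ \ref{local}, $x_i$ has an inverse in $\q_i\Abar_{\q_i}$. Any $v_j$ with center $\q_i$ extends to $\B_{\q_i}$ and is positive on this inverse. So $v_j(x_i)<0$, and $j=i$.

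Suppose $\q_i\in\T$, and assume some $c\in\q_i$ has $v_i(c)<\infty$. For large $N$ the element $y:=cx_i^N$ satisfies $v_i(y)<0\leq v_j(y)$ for all $j\neq i$. So $\sqrt{(\Abar:y)}=\q_i$. By Prp.\ \ref{local}, $y$ is transcendental modulo a prime $P$ lying over $\q_i$. This is absurd, as $y\in c\B\subset P$. Hence $v_i$ is trivial on $\Abar$.

Consider (iv). For each $\q\in\D$ choose $s_\q\in\Abar$ with $v_\q(s_\q)=1$. Then $t_\q:=s_\q x_\q$ lies in $\Abar\setminus\q$. For $c\in\q$ we have $ct_\q=s_\q(cx_\q)\in s_\q\Abar$. So a prime of $\Abar$ that contains $s_\q$ but not $t_\q$ contains $\q$.

The kernel of $\Abar\to\V_\q$ is a minimal prime, so it is contracted from a prime $P$ of $\B_1$. Thus $\Frac(\V_\q)$ is an algebraic subextension of the finitely generated field extension $\kappa(P)/\kappa(P\cap\A)$. It is therefore generated over $\kappa(P\cap\A)$ by the image of a finite set $Z_\q\subset\Abar$. Let $\A'$ be the $\A$-algebra generated by $s_\q$, $t_\q$ and $Z_\q$ for all $\q$ in the finite set $\D$. It is module-finite over $\A$.

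Fix $\q\in\D$ and set $\p:=\q\cap\A'$. A prime of $\Abar$ lying over $\p$ contains $s_\q$ but not $t_\q$. So it contains $\q$, and by incomparability it equals $\q$. Hence $\Abar\otimes_{\A'}\A'_\p$ is local and equals $\Abar_\q$. So $\Abar_\q$ is an integral extension of $\A'_\p$, and $\mathrm{ht}(\p)=\mathrm{ht}(\q)=1$. The extension $(\A'_\p)_\red\subset\V_\q$ is integral, and it is birational by the choice of $Z_\q$. Thus $\V_\q$ is the normalization of $(\A'_\p)_\red$, and its residue field is algebraic over $\kappa(\p)$. \qed

\begin{remark}
The following examples show the limits of Thms.\ \ref{main} and \ref{arbitrary}. Let $k$ be a field.
\begin{enumerate}
\item Primes in $\T$ can have height greater than one. For $\A=k[x,y]$ and $\B=\A[z]/(xz,yz)$ we have $\Abar=\A$, $\D=\emptyset$ and $\T=\{(x,y)\}$.
\item A minimal decomposition need not be unique as a family of valuations of $\B$. For $\A=k$ and $\B=k[x,y]$, both $\{-\deg\}$ and $\{-\deg_x,-\deg_y\}$ are minimal decompositions.
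\item One cannot always take $\A'=\A$. There is a two-dimensional Noetherian local domain $\A$ whose normalization $L$ is module-finite and has a maximal ideal $\n$ of height one \cite[Appendix, Ex.\ 2]{Nag}. Choose a nonzero nonunit $f\in\A$ with $fL\subset\A$, and set $\B:=\A_f$. Then $\Abar=L$ and $\n\in\D$, but $L_\n$ is not divisorial with respect to $\A$.
\item The field-theoretic hypothesis in Thm.\ \ref{arbitrary} (iii) cannot be omitted. For $\mathbb{Z}_p\subset\overline{\mathbb{Q}}_p$ the single valuation $v_\q$ is not discrete. For $\mathbb{Z}\subset\overline{\mathbb{Q}}$ the family $(v_\q)$ is not locally finite.
\end{enumerate}
\end{remark}

\heading{Proof of Theorem \ref{exact}}

We treat the discrete case and the case of (iii) together.

Consider (i). Prp.\ \ref{existence} shows that (a) implies (b), and clearly (b) implies (c). If $L$ denotes the normalization of $\A$ and $L$ is a Krull domain, then (K) holds for every domain $\B\supset\A$. If such a $\B$ lies in a finitely generated algebra $\B_1$, we may replace $\B_1$ by its quotient by a prime lying over $(0)\subset\B$. So the proofs of Thms.\ \ref{main} and \ref{arbitrary} apply.

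Assume (c), and set $K:=\Frac(\A)$. For each nonzero $f\in\A$ choose a minimal finite decomposition $S_f$ of $L\cap\A_f$ in $\A_f$, by discrete valuations in the discrete case. For $v\in S_f$ choose $x_v\in\A_f$ such that $v(x_v)<0$ and $v'(x_v)\geq0$ for the other $v'\in S_f$.

\smallskip
{\it Step 1. If $y\in K$ and $0\neq c\in\A$ satisfy $cy^n\in L$ for all $n\geq1$, then $y\in L$.} Choose a nonzero multiple $f$ of $c$ with $y\in\A_f$. For $v\in S_f$ the value $v(c)$ is finite, because $c$ is a unit of $\A_f$. Also $v(c)+nv(y)\geq0$ for all $n$. So $v(y)\geq0$ for all $v\in S_f$, and $y\in L$.

\smallskip
{\it Step 2. Each $v\in S_f$ extends to a valuation of $K$.} If $v(c)=\infty$ for some nonzero $c\in\A$, then $cx_v^n\in L$ for all $n$. By Step 1 we get $x_v\in L$, which is false. So $v$ extends to $K$. The extension is nonnegative on $\A$, hence on $L$.

\smallskip
{\it Step 3. If $y\in L_f$ and $v(y)\geq0$ for all $v\in S_f$, then $y\in L$.} The ring $\A_f[y]$ is a finite $\A_f$-submodule of $K$. So $c\A_f[y]\subset\A_f$ for some nonzero $c\in\A$. Each $cy^n$ lies in $\A_f$ and has nonnegative value at every $v\in S_f$. So $cy^n\in L$ for all $n$, and Step 1 applies.

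\smallskip
{\it Step 4. If $v\in S_f$, and $g\in\A$ is nonzero with $v(g)>0$, then $v$ is equivalent to a member of $S_g$.} Set $x:=x_v$. For large $N$ we have $g^Nx\in L$, so $x\in L_g$. As $x\notin L$, Step 3 shows that $J:=\{w\in S_g : w(x)<0\}$ is nonempty. Rescale so that $v(x)=w(x)=-1$ for all $w\in J$. Let $c\in\A$ be nonzero and let $m,n\geq1$. Using first $S_f$, and then Step 3 for $S_g$, we get
$$v(c)\geq n/m\iff c^mx^n\in L\iff w(c)\geq n/m\ \text{ for all }w\in J.$$
Therefore $v(c)=\min_{w\in J}w(c)$. Suppose no $w\in J$ agrees with $v$ on $\A$. Choose $c_w\in\A$ with $w(c_w)>v(c_w)$, and set $c:=\prod_{w\in J}c_w$. Then $w(c)>v(c)$ for every $w\in J$, a contradiction. So $v=w$ for some $w\in J$.

\smallskip
Every element of $K$ lies in some $\A_f$. So $L$ is the intersection of the valuation rings of the members of $\bigcup_fS_f$. By Step 4 this family of rings has finite character. In the discrete case they are DVRs, so $L$ is a Krull domain. Thus (c) implies (a).

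Consider (ii). Suppose $\Spec(\A)$ is Noetherian and the condition on the rings $\A/\p$ holds. Every finitely generated $\A$-algebra has Noetherian spectrum, by the theorem of Ohm and Pendleton \cite{OP}, so it has finitely many minimal primes. Prp.\ \ref{existence} and (F3) then give a finite decomposition. In the Krull case (K) holds for every $\B$, so the proofs of Thms.\ \ref{main} and \ref{arbitrary} apply.

Conversely, suppose finite decompositions always exist. Taking $\B=(\A/\p)_f$ and applying (i), we get the condition on $\A/\p$. Next let $R$ be a finitely generated $\A$-algebra, and let $v_1,\ldots,v_n$ be a decomposition of $\Abar$ in the polynomial ring $R[T]$. If $r\in R$ lies in all the primes $\{r\in R : v_i(r)=\infty\}$, then $rT$ is integral over $R$, so $r$ is nilpotent. Hence $R$ has finitely many minimal primes.

In particular, each closed subset of $\Spec(\A)$ has finitely many irreducible components. Assume $\Spec(\A)$ is not Noetherian. A non-Noetherian closed subset has a non-Noetherian component, and that component contains a proper non-Noetherian closed subset. Iterating, we get primes $\p_1\subsetneq\p_2\subsetneq\cdots$ of $\A$. Choose $a_n\in\p_{n+1}\setminus\p_n$, and in $\A[T]$ set
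$$Q_n:=(\p_n,T-a_n),\qquad g_n:=a_n\prod_{m<n}(T-a_m).$$
Then $g_n\in Q_m$ for $m\neq n$, while $g_n\equiv a_n^n\not\equiv0$ modulo the prime $Q_n$. So in $R:=\A[T]/\bigcap_nQ_n$ the $g_n$ are not nilpotent, and $g_mg_n=0$ for $m\neq n$. Each $g_n$ lies outside some minimal prime of $R$, and no prime avoids two of them. So $R$ has infinitely many minimal primes, a contradiction. \qed

\heading{Valuations of Higher Rank}

In this last part valuations take values in arbitrary totally ordered abelian groups. The proof of Prp.\ \ref{existence} does not use that the values are real. So finite decompositions exist in all domains of finite type containing $\A$ whenever the normalization of $\A$ is a finite character intersection of valuation rings. In contrast with Thm.\ \ref{exact}, the converse fails.

\begin{proposition}
There is a normal domain $\A$ such that $\Abar$ has a finite decomposition, by valuations of arbitrary rank, in every domain $\B\supset\A$ of finite type, although $\A$ is not a finite character intersection of valuation rings.
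\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of all finite and infinite sequences of $0$s and $1$s. Write $s\preceq t$ if $s$ is an initial segment of $t$. Let $G$ be the free abelian group with basis $(e_s)_{s\in\Sigma}$. Let $M$ be the set of $g=\sum g_se_s$ such that $g_s>0$ for every $\preceq$-maximal element $s$ of the support of $g$.

Each infinite sequence $\beta$ defines a total order of Kleene--Brouwer type on $\Sigma$. Namely, $t$ precedes $s$ if $s\prec t$, or if $t$ agrees with $\beta$ at the first place where $s$ and $t$ differ. If $a\preceq\beta$, then the sequences $t\succeq a$ precede all others. Order $G$ by the sign of the first nonzero coordinate, and denote this order by $\leq_\beta$. The first element of a support is $\preceq$-maximal in it. Conversely, a $\preceq$-maximal element $a$ of a support comes first whenever $a\preceq\beta$. So $g\in M$ if and only if $g\geq_\beta0$ for all $\beta$.

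Let $k$ be a field. The group algebra $k[G]$, with monomials $X^g$, is a UFD. Let $u_\beta$ be the valuation of its fraction field that assigns to a nonzero element of $k[G]$ its $\leq_\beta$-least exponent. Then
$$\A:=k[M]=\{y\in k[G] : u_\beta(y)\geq0\text{ for all }\beta\}$$
is a normal domain with the same fraction field.

We verify (\ref{principal}) for a nonzero $f\in\A$. Let $g$ be an exponent of $f$. Choose a finite set $\Phi$ of infinite sequences such that every element of the support of $g$ is an initial segment of a member of $\Phi$. Take the $u_\beta$ with $\beta\in\Phi$, together with the valuations of the prime factors of $f$ in $k[G]$. Suppose $y\in\A_f$ has nonnegative value at all of these. Then $y\in k[G]$, and $f^ny\in\A$ for some $n$. Since $u_\beta(f)\leq_\beta g$ for every $\beta$, also $X^{ng}y\in\A$. Let $h$ be an exponent of $y$, so that $h+ng\in M$, and let $a$ be $\preceq$-maximal in the support of $h$. If $a\preceq\beta$ for some $\beta\in\Phi$, then $h_a>0$ because $h\geq_\beta0$. Otherwise no $t\succeq a$ lies in the support of $g$. Then $a$ is maximal in the support of $h+ng$, with coefficient $h_a$, so again $h_a>0$. Thus $y\in\A$, and Prp.\ \ref{existence} applies.

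Suppose $\A$ is the intersection of the valuation rings of a family $S$ of finite character. For $w\in S$ write $w(s):=w(X^{e_s})\geq0$. The set $S_0$ of those $w$ with $w(s)>0$ for some finite $s$ is countable. Fix an infinite sequence $\beta$, and let $S_\beta$ be the finite set of $w$ with $w(\beta)>0$. Let $s\prec\beta$, and let $Z$ be a finite set of finite sequences $t\not\succeq s$. Since $-e_s+\sum_{t\in Z}e_t\notin M$, some $w\in S$ satisfies $w(s)>\sum_{t\in Z}w(t)$. This $w$ lies in $S_0$. It also lies in $S_\beta$, because $e_\beta-e_s\in M$.

Apply the pigeonhole principle in $S_\beta$, first as $Z$ grows and then as $s$ grows. We obtain $w_\beta\in S_0$ such that, for infinitely many $s\prec\beta$,
$$w_\beta(s)>w_\beta(t)\quad\text{for all finite }t\not\succeq s.$$
If $\beta\neq\gamma$, choose such an $s\prec\beta$ for $w_\beta$ and such a $t\prec\gamma$ for $w_\gamma$, long enough to be incomparable. Then $w_\beta(s)>w_\beta(t)$ and $w_\gamma(t)>w_\gamma(s)$, so $w_\beta\neq w_\gamma$. Thus $\beta\mapsto w_\beta$ embeds an uncountable set in $S_0$, a contradiction.
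\end{proof}

\end{document}
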